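\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\pois}{\operatorname{Po}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[Random $r$-SAT below the pure literal threshold]
{Random $r$-SAT below the pure literal threshold:\\
a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scott and Sorkin proved that a random $r$-SAT formula below the pure literal
threshold, conditioned to be unsatisfiable, almost always has a single minimal
unsatisfiable subformula, of the least excess that the conditioning permits.
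They also expanded the probability of unsatisfiability in powers of $1/n$.

We give a short proof of these theorems, with the same hypotheses and error
terms. It rests on a deterministic alternative: a formula of large excess with
no pure literal contains either a complete tree of depth $h$, or a subformula of
large excess with only $O(h)$ clauses. For $h$ of order $\log\log n$, both are
improbable. No concentration inequality or earlier analysis of the pure literal
rule is needed. The argument also covers $k$-cores and $k$-colorability of
random graphs and hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

Fix $r\ge3$, and form a random formula $F$ on $n$ variables by taking each
$r$-clause independently with probability $p=\alpha n^{-(r-1)}$.
Molloy \cite{M05} established the threshold $\alpha^*_r$ below which the pure
literal rule satisfies $F$ with probability tending to~$1$.
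Scott and Sorkin \cite{SS} described the exceptional formulae in this range.
If $F$ is conditioned to be unsatisfiable, then with probability $1-O(1/n)$ it
has exactly one minimal unsatisfiable subformula, which has the least possible
\emph{excess} and an explicit asymptotic distribution. If the first few values
of the excess are forbidden, the same holds for the next value.
We reprove this as Theorem~\ref{struct}, together with its companions on
failure of the pure literal rule (Theorem~\ref{structfull}), asymptotic
expansions (Theorem~\ref{expansion}) and hypergraphs (Theorem~\ref{structg}).

The difficulty is that the conditioning event has probability of order $n^{-s}$,
with $s$ arbitrarily large, so large obstructions must be excluded to that
accuracy. The proof in \cite{SS} treats three ranges of size separately.
Bounded subformulae are handled by inclusion--exclusion, and those of up to
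small linear size by a careful enumeration. For the rest, Molloy's analysis of
the rule is strengthened to a large deviation bound, by truncating degrees,
coupling three random models and applying the Azuma--Hoeffding inequality.

Our proof needs no such division. We show that an obstruction of any size
contains either a complete tree of depth $O(\log\log n)$ or a dense subformula
with $O(\log\log n)$ clauses. A recursion excludes the tree, using only the
formula that defines $\alpha^*_r$. The dense subformula is so small that the
crudest union bound excludes it. All three theorems on formulae then follow
from one identity for first moments. The only tools are the Harris and BK
inequalities, and Lemma~\ref{bkg} includes a proof of both.

Several ingredients are familiar. The degree count in Lemma~\ref{excess} is
from \cite{SS}. The recursion is the usual one for the pure literal rule
\cite{BFU,LMS,M05}. Closest to our use of it is the work of Jiang, Mitzenmacher
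and Thaler \cite{JMT} on hypergraph peeling (see also \cite{Gao}). They follow
its doubly exponential decay to depth $O(\log\log n)$, transfer this to the
hypergraph by a coupling with error $(\log n)^{O(1)}/n$, and treat separately
the neighborhoods having one repeated vertex. Riordan \cite{R} uses doubly
exponential estimates on trees above the $k$-core threshold, and Janson and
Luczak \cite{JL} locate that threshold by a different short argument.
The results in these papers on emptiness of the core are stated with error
probability $o(1)$, which does not suffice here.

Playing a complete tree against a small structure with many cycles is an idea
from the witness tree method in load balancing \cite{Cole,MRS}. What we add is
a form of this alternative suited to excess (Lemma~\ref{alternative}), and the
observation that for trees without repetitions the recursion holds as an
inequality in $F$ itself, with no additive error.

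\section{Structural results for random formulae}\label{formulae}

Every obstruction lies in the \emph{core}, the formula left by the pure literal
rule. Our aim is to show that the core has excess at least $s$ with probability
$O(n^{-s})$. There are three steps:
\begin{itemize}
\item \emph{Trees} (Section~\ref{trees}): $F$ is very unlikely to contain a
complete tree of depth about $2\log_2\log n$.
\item \emph{Small subformulae} (Section~\ref{small}): without such a tree, a
core of excess at least $s$ has a subformula of excess at least $s$ with
$O(\log\log n)$ clauses.
\item \emph{The core} (Section~\ref{core}): a union bound over these
subformulae gives the estimate.
\end{itemize}
Notation is set up in Section~\ref{basic}, and the theorems are deduced in
Section~\ref{main}.

\subsection{Definitions and random model}\label{basic}

A \emph{clause} is a set of $r\ge3$ literals on distinct variables, and a
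\emph{formula} is a finite set of clauses. If $H$ has $e(H)$ clauses, and $|H|$
variables occur in them, its \emph{excess} is
\[
 \ex(H)=(r-1)e(H)-|H|.
\]
A literal $\ell$ is \emph{pure} in $H$ if it occurs in $H$ and its complement
$\bar\ell$ does not. A nonempty formula without pure literals is \emph{full}.
As in \cite{SS}, MFF and MUF stand for inclusion-minimal full formula and
inclusion-minimal unsatisfiable formula. Deleting the clauses that contain a
pure literal does not affect satisfiability, so every MUF is full.

The \emph{pure literal rule} repeats such deletions for as long as it can, and
\emph{fails} if any clause remains. It never deletes a clause of a full
subformula, and it stops at a full or empty formula. What it leaves is therefore
the union of all full subformulae, which we call the \emph{core}.

\begin{lemma}\label{excess}
If $J$ is full and $H\subseteq J$, then
\[
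 \ex(J)\ge \ex(H)+\tfrac12\bigl(e(J)-e(H)\bigr).
\]
In particular $\ex(J)\ge e(J)/2>0$, and the full formulae of any given excess
fall into finitely many isomorphism classes.
\end{lemma}

\begin{proof}
Put $m=e(J)-e(H)$. A variable of $J$ that is missing from $H$ occurs at least
twice in the $m$ additional clauses. Hence $|J|-|H|\le rm/2$, and
$\ex(J)-\ex(H)\ge(r/2-1)m\ge m/2$. For the rest, take $H=\emptyset$.
\end{proof}

Throughout this section, $F$ includes each clause on $n$ given variables
independently with probability $p=\alpha n^{-(r-1)}$, where $\alpha=\alpha(n)$
satisfies
\begin{equation}\label{threshold}
 \sup_n\alpha(n)<\alpha^*_r
 =\frac{(r-1)!}{2^{r-1}}\,d^*,
 \qquad
 d^*=\min_{y>0}\frac{y}{(1-e^{-y})^{r-1}}.
\end{equation}
We write $K$ for the core of $F$, and assume that $n$ is large.

Isomorphisms may permute variables and change their signs. Let $\aut H$ be the
automorphism group of $H$, and let $X_H(J)$ count the subformulae of $J$
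isomorphic to $H$. Counting signed injections of the variables gives
\begin{equation}\label{mean}
 \E X_H(F)=w(H)\,n^{-\ex(H)}\prod_{j=0}^{|H|-1}\Bigl(1-\frac jn\Bigr),
 \qquad
 w(H)=\frac{2^{|H|}\alpha^{e(H)}}{|\aut H|}.
\end{equation}

\subsection{Trees}\label{trees}

A \emph{tree} is a formula grown from a literal, its \emph{root}, as follows.
At the start there are no clauses, and the root is the only \emph{leaf}; it has
depth~$0$. A step \emph{extends} a leaf $u$ of depth $j$ by adding a clause
$\{\bar u,u_1,\dots,u_{r-1}\}$ whose last $r-1$ variables are new to the tree.
Then $u$ ceases to be a leaf, and $u_1,\dots,u_{r-1}$ become leaves of depth
$j+1$. Thus a variable at depth $j$ is joined to the root by a path of $j$
clauses, and the complement of a leaf never occurs in the tree.
An \emph{$h$-tree} is a tree whose leaves all have depth~$h$.

We use two classical inequalities. Let $R$ be a random subset of a finite set
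$\Omega$, containing each element independently with probability~$p$.
An \emph{increasing event} is a family of subsets of $\Omega$ closed under
taking supersets. Increasing events $A_i$ \emph{occur disjointly} if $R$ contains
pairwise disjoint sets $W_i\in A_i$.

\begin{lemma}[Harris \cite{H}; van den Berg and Kesten \cite{BK}]\label{bk}
For increasing events $A_1,\dots,A_N$,
\begin{enumerate}[(a)]
\item $\Pr(\text{some $A_i$ occurs})\le1-\prod_i(1-\Pr(A_i))$;
\item $\Pr(A_1,\dots,A_N\text{ occur disjointly})\le\prod_i\Pr(A_i)$.
\end{enumerate}
\end{lemma}

The next lemma is the only place where the value of $\alpha^*_r$ matters.

\begin{lemma}\label{notree}
Let $h=\lceil2\log_2\log n\rceil$. Then $F$ contains an $h$-tree with
probability $n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
Each literal lies in $N=2^{r-1}\binom{n-1}{r-1}$ possible clauses.
By \eqref{threshold} there is a constant $d<d^*$ such that $Np/(1-p)\le d$ for
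all large $n$. Let $x_j$ be the probability that $F$ contains a $j$-tree with a
given root, and put $y_j=dx_j^{r-1}$. Thus $x_0=1$ and $y_0=d$.

A $(j+1)$-tree with root $\ell$ consists of a clause
$C=\{\bar\ell,u_1,\dots,u_{r-1}\}$ and a $j$-tree rooted at each $u_i$, these
$r$ parts being pairwise disjoint sets of clauses. For a given $C$, let $A_C$ be
the event that $F$ contains such disjoint parts. It is increasing, and
$\Pr(A_C)\le px_j^{r-1}$ by Lemma~\ref{bk}(b).
Since $1-z\ge e^{-z/(1-p)}$ for $0\le z\le p$, Lemma~\ref{bk}(a) gives
\[
 x_{j+1}\le1-\bigl(1-px_j^{r-1}\bigr)^N\le1-e^{-y_j}.
\]
Now $(1-e^{-y})^{r-1}$ is at most $y/d^*$ by \eqref{threshold}, and at most
$y^2$ because $r\ge3$. Therefore
\begin{equation}\label{recursion}
 y_{j+1}\le (d/d^*)\,y_j
 \qquad\text{and}\qquad
 dy_{j+1}\le(dy_j)^2.
\end{equation}
By the first inequality, $dy_{j_0}\le1/e$ for some $j_0$ independent of $n$.
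By the second, $dy_j\le\exp(-2^{j-j_0})$ for all $j\ge j_0$. As
$2^h\ge\log^2n$, we obtain $x_h\le y_{h-1}=n^{-\omega(1)}$.
Finally, sum over the $2n$ roots.
\end{proof}

\subsection{Small subformulae}\label{small}

This step is deterministic. In a full formula, the growth of a tree can be
blocked only by meeting a variable already seen, and each such meeting yields a
unit of excess.

\begin{lemma}\label{alternative}
Let $s,h\ge1$ be integers, and let $J$ be a full formula with $\ex(J)\ge s$ that
contains no $h$-tree. Then some $H\subseteq J$ has $\ex(H)\ge s$ and
$e(H)\le8sh$.
\end{lemma}

\begin{proof}
If $e(J)<2s$, take $H=J$. Otherwise let $H$ consist initially of any $2s$
clauses of $J$, so that $\ex(H)\ge-2s$. We show that, as long as $\ex(H)<s$, we
can increase $\ex(H)$ by adding at most $2h$ clauses of $J$. After at most $3s$
such rounds we are done, with $e(H)\le2s+6sh\le8sh$.

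Since $\ex(H)<s\le e(H)/2$, Lemma~\ref{excess} shows that $H$ is not full, so it
has a pure literal $\ell$. Take a maximal tree $T\subseteq J$, possibly without
clauses, that has root $\ell$, has depth at most $h$, and uses no variable of
$H$ except that of the root. As $T$ is not an $h$-tree, it has a leaf $u$ of
depth less than~$h$.

The literal $\bar u$ does not occur in $T$. Nor does it occur in $H$, since
either $u=\ell$ or the variable of $u$ lies outside $H$. But $J$ is full, so
$\bar u$ belongs to some clause $C\in J\setminus(H\cup T)$. By maximality we
cannot extend $T$ by $C$. Hence $C$ has a variable $v$, other than that of $u$,
which occurs in $H\cup T$.

Add to $H$ the path in $T$ from the root to $u$ and, if $v$ is in $T$, the path
from the root to $v$. Taken in order of depth, these clauses bring exactly $r-1$
new variables each, and leave the excess unchanged. Then add $C$. It brings at
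most $r-2$ new variables, so the excess increases. We have added at most
$(h-1)+h+1=2h$ clauses.
\end{proof}

\subsection{The core}\label{core}

We now combine the two preceding lemmas.

\begin{proposition}\label{tail}
For each fixed integer $s\ge1$, we have $\Pr(\ex(K)\ge s)=O(n^{-s})$.
\end{proposition}

\begin{proof}
A formula with $m$ clauses and excess at least $s$ uses at most $(r-1)m-s$
variables. Choose these variables, and then the $rm$ literals. This shows that
the probability that $F$ has a subformula of excess at least $s$ with at most
$M$ clauses is at most
\begin{equation}\label{crude}
 \sum_{m=1}^{M}n^{(r-1)m-s}(2rm)^{rm}p^m
 =n^{-s}\sum_{m=1}^{M}\alpha^m(2rm)^{rm}.
\end{equation}
For $M=O(\log\log n)$ the last sum is $n^{o(1)}$. So Lemmas~\ref{notree}
and~\ref{alternative} give $\Pr(\ex(K)\ge s)\le n^{-s+o(1)}$ for every fixed
$s$, and hence also $\Pr(\ex(K)\ge s+1)=o(n^{-s})$.
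If $\ex(K)=s$ then $e(K)\le2s$ by Lemma~\ref{excess}, so this case has
probability $O(n^{-s})$ by \eqref{crude} with $M=2s$.
\end{proof}

The distribution of $K$ can now be read off from \eqref{mean}. Let $\CC_s$ be
the finite set of full formulae of excess at most $s$, taken up to isomorphism.

\begin{lemma}\label{moments}
For fixed $s\ge1$ and $H\in\CC_s$,
\begin{equation}\label{system}
 \E X_H(F)=\sum_{J\in\CC_s}X_H(J)\,\Pr(K\cong J)+O(n^{-s-1}).
\end{equation}
In particular, if $\ex(H)=s$ then
\begin{equation}\label{law}
 \Pr(K\cong H)=w(H)\,n^{-s}+O(n^{-s-1}).
\end{equation}
\end{lemma}

\begin{proof}
Every copy of $H$ in $F$ lies in $K$, so the sum in \eqref{system} is exactly
the contribution to $\E X_H(F)$ from the event $\ex(K)\le s$.
When $s<\ex(K)\le s+|H|$, Lemma~\ref{excess} bounds $X_H(K)$ by a constant, and
in all cases $X_H(K)\le(2n)^{|H|}$. By Proposition~\ref{tail}, the remaining
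contribution is at most
\[
 O(1)\cdot O(n^{-s-1})+(2n)^{|H|}\cdot O(n^{-s-|H|-1})=O(n^{-s-1}).
\]
If $\ex(H)=s$, then by Lemma~\ref{excess} no member of $\CC_s$ properly contains
a copy of $H$. The sum reduces to $\Pr(K\cong H)$, and \eqref{mean}
gives~\eqref{law}.
\end{proof}

\subsection{Main results}\label{main}

The following are the three main theorems of \cite{SS}. List the excesses
attained by MUFs as $\ex_1<\ex_2<\cdots$, and let $\FF_i$ be the finite set of
MUFs of excess $\ex_i$, up to isomorphism. Define $\ex'_i$ and $\FF'_i$ likewise
for MFFs. The weight $w$ is given by~\eqref{mean}.

\begin{theorem}\label{struct}
Suppose that $r\ge3$, $\alpha=\Theta(1)$ and $\sup_n\alpha(n)<\alpha^*_r$, and
fix $i\ge1$. Let $A$ be the event that $F$ is unsatisfiable but has no MUF of
excess less than $\ex_i$. Conditionally on $A$:
\begin{enumerate}[(i)]
\item with probability $1-O(1/n)$, the formula $F$ has exactly one MUF $F_0$,
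and $F_0$ is isomorphic to a member of $\FF_i$;
\item for each $H\in\FF_i$, the probability that this happens with $F_0\cong H$
is $(1+O(1/n))\,w(H)/Z$, where $Z=\sum_{J\in\FF_i}w(J)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $s=\ex_i$, and let $B$ be the event that $K$ is isomorphic to a member of
$\FF_i$. Every MUF of $F$ lies in $K$. So on $B$ the only MUF is $K$ itself, and
$B\subseteq A$.

On $A\setminus B$ there is a MUF $H\subseteq K$ with $\ex(H)\ge s$, and either
$\ex(H)>s$ or $H\ne K$. In both cases $\ex(K)>s$ by Lemma~\ref{excess}. Thus
$\Pr(A\setminus B)=O(n^{-s-1})$ by Proposition~\ref{tail}. By \eqref{law}, both
$\Pr(B)$ and $\Pr(A)$ are $Zn^{-s}+O(n^{-s-1})$. As $\alpha=\Theta(1)$, all the
weights are $\Theta(1)$. Dividing $\Pr(B)$ by $\Pr(A)$ gives (i), and dividing
\eqref{law} by $\Pr(A)$ gives~(ii).
\end{proof}

\begin{theorem}\label{structfull}
Under the same hypotheses, condition instead on the event that $F$ has a full
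subformula but none of excess less than $\ex'_i$. Then (i) and (ii) hold with
MFF and $\FF'_i$ in place of MUF and $\FF_i$.
\end{theorem}

\begin{proof}
Make the same replacements in the last proof, with $s=\ex'_i$. On $B$ the only
full subformula of $F$ is $K$, so again $B\subseteq A$.
\end{proof}

\begin{theorem}\label{expansion}
Suppose that $r\ge3$ and $\sup_n\alpha(n)<\alpha^*_r$. Let $A$ be one of the
following events: $F$ contains a copy of a given full formula; $F$ is
unsatisfiable; the pure literal rule fails on $F$. There are polynomials
$p_1,p_2,\ldots$ over $\mathbb Q$, depending only on $r$ and the choice of
event, such that for every fixed~$s$,
\[
 \Pr(A)=\sum_{j=1}^{s}p_j(\alpha)\,n^{-j}+O(n^{-s-1}).
\]
\end{theorem}

\begin{proof}
Order $\CC_s$ by number of clauses. The integer matrix
$(X_H(J))_{H,J\in\CC_s}$ is then triangular with unit diagonal, so we can invert
\eqref{system}. Up to $O(n^{-s-1})$, each $\Pr(K\cong J)$ with $J\in\CC_s$ is
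thus a fixed integer combination of the expectations \eqref{mean}. These are
rational polynomials in $\alpha$ and $1/n$, divisible by $1/n$.

The event $A$ depends only on the isomorphism class of $K$, and fails if $K$ is
empty. Summing over the relevant $J\in\CC_s$, and applying
Proposition~\ref{tail} to cores of larger excess, gives the expansion. The $p_j$
do not depend on $s$, since for each constant $\alpha\in(0,\alpha^*_r)$ the
coefficients of an asymptotic expansion are unique.
\end{proof}

\section{Structural results for random graphs and hypergraphs}\label{graphs}

Now let $r,k\ge2$ with $r+k>4$. We regard an $r$-uniform hypergraph as a set of
edges, and define $e(H)$, $|H|$ and $\ex(H)$ as before. A nonempty hypergraph is
\emph{$k$-dense} if all its degrees are at least $k$, and the \emph{$k$-core} is
the union of the $k$-dense subhypergraphs. A minimal non-$k$-colorable
hypergraph is $k$-dense: once all other vertices are colored, each edge through
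a vertex forbids at most one color for it.

Let $G$ include each $r$-subset of $n$ vertices independently with probability
$p=\alpha n^{-(r-1)}$. We assume that $\alpha$ stays below the $k$-core
threshold of \cite{M05}, that is,
\begin{equation}\label{thresholdg}
 \sup_n\alpha(n)<(r-1)!\,d^{**},
 \qquad
 d^{**}=\min_{y>0}\frac{y}{\psi(y)^{r-1}},
\end{equation}
where $\psi(y)=\Pr(\pois(y)\ge k-1)$.

For $k$-dense $J$ and $H\subseteq J$, the count in Lemma~\ref{excess} gives
$|J|-|H|\le r(e(J)-e(H))/k$. Since $r-1-r/k\ge1/3$,
\begin{equation}\label{excessg}
 \ex(J)\ge\ex(H)+\tfrac13\bigl(e(J)-e(H)\bigr).
\end{equation}

A \emph{tree} now grows from a root vertex of depth $0$. A step takes a vertex
$u$, of depth $j$ say, with fewer than $k-1$ child edges, and gives it a child
edge consisting of $u$ and $r-1$ new vertices of depth $j+1$.
An \emph{$h$-tree} is a tree of depth $h$ in which every vertex of smaller depth
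has $k-1$ child edges.

To allow for this branching we use an inequality of Baron and Kahn
\cite{BaK}. We include the proof, which is the splitting argument of
\cite{BK,BaK}. The cases $t=1$ and $t=N$ are the two parts of Lemma~\ref{bk}.

\begin{lemma}\label{bkg}
Let $A_1,\dots,A_N$ be increasing events, and let $Y$ be a sum of independent
Bernoulli variables with means $\Pr(A_1),\dots,\Pr(A_N)$. The probability that
some $t$ of the $A_i$ occur disjointly is at most $\Pr(Y\ge t)$.
\end{lemma}

\begin{proof}
Let $R,R_1,\dots,R_N$ be independent copies of the random set. For
$S\subseteq\Omega$, let $E_S$ be the event that, for some $t$ indices $i$, there
are witnesses $W_i\in A_i$ such that $W_i\cap S\subseteq R_i$ and the sets
$W_i\setminus S$ are disjoint subsets of $R$. Then $E_\emptyset$ is the event in
question and $\Pr(E_\Omega)=\Pr(Y\ge t)$. So it suffices to show that
$\Pr(E_S)\le\Pr(E_{S\cup\{a\}})$ for $a\notin S$.

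Condition on all the random sets outside $a$. Now $E_S$ depends only on whether
$a\in R$. If it holds when $a\notin R$, its witnesses avoid $a$ and also serve
for $E_{S\cup\{a\}}$. If it holds only when $a\in R$, it has probability $p$.
Fix witnesses for this case. Exactly one of them, $W_i$, contains $a$, and they
serve for $E_{S\cup\{a\}}$ whenever $a\in R_i$, which also has probability~$p$.
\end{proof}

\begin{lemma}\label{notreeg}
Let $h=\lceil2\log_2\log n\rceil$. Then $G$ contains an $h$-tree with
probability $n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
Put $N=\binom{n-1}{r-1}$, choose a constant $d<d^{**}$ with $Np/(1-p)\le d$ for
large $n$, and define $x_j$, $y_j$ and $A_C$ as in Lemma~\ref{notree}. If there
is a $(j+1)$-tree with the given root, then $k-1$ of the $N$ events $A_C$ occur
disjointly. A Bernoulli variable of mean $z\le p$ is stochastically dominated by
$\pois(z/(1-p))$, so Lemma~\ref{bkg} gives $x_{j+1}\le\psi(y_j)$.

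We have $\psi(y)^{r-1}\le y/d^{**}$ by \eqref{thresholdg}. Also
$\psi(y)\le\min\{1,y\}^{k-1}$ and $(k-1)(r-1)\ge2$, so $\psi(y)\le y$ and
$\psi(y)^{r-1}\le y^2$. Hence \eqref{recursion} holds with $d^{**}$ for $d^*$,
and we finish as before.
\end{proof}

\begin{lemma}\label{alternativeg}
Let $s,h\ge1$ be integers, and let $J$ be a $k$-dense hypergraph with
$\ex(J)\ge s$ that contains no $h$-tree. Then some $H\subseteq J$ has
$\ex(H)\ge s$ and $e(H)\le15sh$.
\end{lemma}

\begin{proof}
If $e(J)<3s$, take $H=J$. Otherwise start with any $3s$ edges, so that
$\ex(H)\ge-3s$. It suffices to increase the excess with at most $2h+1$ edges
whenever $\ex(H)<s$, since $3s+4s(2h+1)\le15sh$.

By \eqref{excessg}, such an $H$ is not $k$-dense, so some edge of $J\setminus H$
contains a vertex of $H$. Add this edge to $H$. Either the excess increases, or
it is unchanged and $H$ now has a vertex $\ell$ of degree~$1$. In the latter
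case take a maximal tree $T\subseteq J$ with root $\ell$ and depth at most $h$
that meets $H$ only in $\ell$. Some vertex $u$ of depth less than $h$ has at
most $k-2$ child edges, and so has degree at most $k-1$ in $H\cup T$. Thus $u$
lies in an edge $C\in J\setminus(H\cup T)$. By maximality, $C$ contains another
vertex $v$ of $H\cup T$. As in Lemma~\ref{alternative}, the path to $u$, the
path to $v$ if $v$ is in $T$, and $C$ together have at most $2h$ edges, and
adding them increases the excess.
\end{proof}

\begin{theorem}\label{structg}
Let $r,k\ge2$ with $r+k>4$, and assume \eqref{thresholdg}. The conclusion of
Theorem~\ref{expansion} holds for $G$, and so do those of Theorems~\ref{struct}
and~\ref{structfull} if $\alpha=\Theta(1)$. Here ``unsatisfiable'' is read as
``non-$k$-colorable'', ``full'' as ``$k$-dense'', failure of the pure literal
rule as nonemptiness of the $k$-core, and $w(H)=\alpha^{e(H)}/|\aut H|$.
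\end{theorem}

\begin{proof}
Let $K$ be the $k$-core of $G$. Equation \eqref{mean} holds with the new
weights, and the bound \eqref{crude} remains valid. The proofs in
Sections~\ref{core} and~\ref{main} now apply, with \eqref{excessg} and
Lemmas~\ref{notreeg} and~\ref{alternativeg} replacing Lemmas~\ref{excess},
\ref{notree} and~\ref{alternative}, and with $3s$ replacing $2s$ at the end of
the proof of Proposition~\ref{tail}.
\end{proof}

\section{Conclusion}

\subsection{Approaching the threshold}
The last sum in \eqref{crude} is $n^{o(1)}$ whenever $M\log M=o(\log n)$, so we
could afford deeper trees. For example, suppose only that
$\alpha(n)\le\alpha^*_r-(\log n)^{-1/2}$ for large $n$. In Lemma~\ref{notree} we
may then take $d^*-d=\Theta((\log n)^{-1/2})$ and $j_0=O(\sqrt{\log n})$, and
increase $h$ by $j_0$. Theorems~\ref{struct}--\ref{expansion} therefore hold in
this wider range.

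\subsection{Large subformulae}
An intermediate lemma of \cite{SS} shows that a core of linear size has
exponentially small probability. Our argument gives only $n^{-\omega(1)}$ for
that event, which is all that the structural theorems require. Above
$\alpha^*_r$ the core is typically large, so the method does not address the
question, raised in \cite{SS}, of whether Theorem~\ref{struct} persists up to
the satisfiability threshold.

\end{document}
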